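\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\title{On sets of integers in which no element divides two others}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s asked how large a subset of $\{1,\dots,n\}$ can be if none of its elements divides two others, and whether the limiting density is irrational. Lebensold placed this density between $0.6725$ and $0.6736$, and Davis recently showed that the limit exists. We give an exact formula for the size of the largest such set, valid for every $n$, and prove that the limit, $0.672965\ldots$, is transcendental. We also show that when no element may divide $k$ others the greatest density is $\frac{k}{k+1}+k^{-2}(\log k)^{-\kappa+o(1)}$, where $\kappa=0.1002\ldots$ is an explicit constant.
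\end{abstract}
\maketitle

\section{Background}\label{background}
For $k\ge1$ let $f_k(n)$ be the size of the largest subset of $\{1,\dots,n\}$ in which no element divides $k$ other elements. It is classical that $f_1(n)=\lceil n/2\rceil$. In general the integers in $\left(\frac{n}{k+1},n\right]$ form such a set, so $f_k(n)\ge \frac{k}{k+1}n$, but already for $k=2$ one can do better. Erd\H{o}s asked how large $f_2(n)$ is, and whether $\lim f_2(n)/n$ is irrational; see \cite[Problem B24]{Guy} and \cite[Problem 1062]{Bloom}. The following bounds are due to Lebensold \cite{Lebensold}.

\begin{theorem}[Lebensold]
For all large $n$ we have $0.6725n\le f_2(n)\le 0.6736n$.
\end{theorem}

The existence of the limit was established by Davis \cite{Davis}.

\begin{theorem}[Davis]
For each $k\ge2$ the limit $c_k=\lim_{n\to\infty}f_k(n)/n$ exists and is effectively computable. Moreover $c_2\ge0.6729$.
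\end{theorem}

Davis expresses $c_k$ as a series in which each term requires the solution of a finite optimization problem, and he leaves the irrationality of $c_2$ open. Bounds for $k\ge3$ were given by Vijay \cite{Vijay} and by Hegarty (see the references in \cite{Davis}).

In Section \ref{smooth} we solve the problem for $k=2$ among the integers of the form $2^i3^j$. Splitting $\{1,\dots,n\}$ into dilates of these integers, and writing a density as a series over the places where the local optimum changes, is a technique used by Graham, Spencer and Witsenhausen \cite{GSW} for sets containing no triple $\{a,2a,3a\}$, and by McNew \cite{McNew} for sets free of geometric progressions. In our problem the dilates are not independent of one another. We show in Section \ref{formula} that their interaction causes only one kind of loss, which comes from the prime $5$. This gives a formula for $f_2(n)$ and the value $c_2=0.672965\ldots$. In Section \ref{trans} we prove that $c_2$ is transcendental, and so in particular irrational.

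Section \ref{large} treats large $k$. There we determine the gain over the interval $\left(\frac{n}{k+1},n\right]$ up to a factor $(\log k)^{o(1)}$.

We have a recollection, for which we cannot supply a reference, of an announcement that $c_2=0.67296\ldots$ had been shown to be irrational in a computer-formalized proof using an exact formula and the Subspace Theorem. If this is accurate, then priority for the irrationality and for such a formula belongs to that work. We know of no earlier proof of the transcendence of $c_2$, or of the result of Section \ref{large}.

\section{The Primes 2 and 3}\label{smooth}
Until Section \ref{large}, a set is \emph{admissible} if each of its elements has at most one proper multiple in the set. For real $Y\ge1$ let $S(Y)$ be the set of integers $2^i3^j\le Y$. We say that $2^i3^j$ lies in \emph{column} $i$ and \emph{row} $j$. Put
\[m=m(Y)=\lfloor\log_2Y\rfloor,\qquad h=\lfloor\log_3Y\rfloor,\qquad v(Y)=Y/2^m,\qquad u(Y)=Y/3^h,\]
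let $\epsilon\in\{0,1\}$ be the residue of $m$ modulo $2$, and define
\[g(Y)=\left\lceil \frac m2\right\rceil+\left\lfloor\log_3\frac{Y}{2^\epsilon}\right\rfloor+1.\]

\begin{prop}\label{local}
Every admissible set $B\subset S(Y)$ has $|B|\le g(Y)$. When equality holds, the following are true.
\begin{enumerate}
\item[(a)] If $m$ is odd and $u(Y)\ge2$, then $2\cdot3^h\in B$.
\item[(b)] If $m\ge2$ is even and $u(Y)<2$, then $B$ contains an element $2\cdot3^j$, with $4\cdot3^j\le Y$, which has a proper multiple in $B$.
\end{enumerate}
\end{prop}
\begin{proof}
Call an element of $B$ a \emph{top} if it has no proper multiple in $B$. Every other element has exactly one proper multiple in $B$, and that multiple is a top. Thus $B$ is partitioned into \emph{blocks}, each consisting of a top and its divisors in $B$, and no element divides an element of another block. Of two integers in the same row or column, one divides the other. Hence different blocks occupy disjoint sets of rows and disjoint sets of columns.

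Suppose a block meets $R$ rows and $C$ columns. Its elements other than the top do not divide one another, so they lie in distinct rows and the block has at most $R+1$ elements. If $C=1$ it has exactly $R$ elements. Define the \emph{waste} of the block to be $R+C/2$ minus its size. The waste is then nonnegative, and it is at least $1/2$ unless $C=2$. Assign waste $1$ to each of the rows $0,\dots,h$ that $B$ misses, and waste $1/2$ to each of the columns $0,\dots,m$ that $B$ misses. If $W$ is the total waste, then
\[|B|=h+1+\frac{m+1}{2}-W.\]
If $u(Y)<2$ then row $h$ consists of $3^h$ alone. Either this row is missed, or $3^h$ is the top of a block contained in column $0$. In both cases $W\ge1/2$. Since $|B|$ is an integer, we conclude that $|B|-h-1$ is at most $m/2$ if $m$ is even, at most $(m+1)/2$ if $m$ is odd, and at most $(m-1)/2$ if $m$ is odd and $u(Y)<2$. This is the bound $|B|\le g(Y)$.

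In case (a) we have $W=0$. So row $h$, which is $\{3^h,2\cdot3^h\}$, meets a block with two columns. The top of this block lies in row $h$ and not in column $0$, so it is $2\cdot3^h$.

In case (b) we have $W=1/2$. So the block of $3^h$ occupies column $0$ and accounts for all of the waste. Column $1$ therefore meets a block with two columns, say in the element $2\cdot3^j$. The other column of this block is not column $0$, so its top is a multiple of $4\cdot3^j$.
\end{proof}

The bound is always attained. Given $Z\ge1$, call column $i$ \emph{major} if $i\equiv m(Z)\pmod2$, and \emph{minor} otherwise. Let $C(Z)$ consist of those $s\in S(Z)$ for which
\[\begin{cases}
1\le Z/s<4&\text{if $s$ lies in a major column,}\\
2\le Z/s<6&\text{if $s$ lies in a minor column other than column $0$,}\\
1\le Z/s<3&\text{if $s$ lies in column $0$ and this column is minor.}
\end{cases}\]

\begin{prop}\label{construction}
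The set $C(Z)$ is admissible and has $g(Z)$ elements.
\end{prop}
\begin{proof}
Let $s\in C(Z)$. In the first case the only possible proper multiples of $s$ in $S(Z)$ are $2s$ and $3s$, and $2s\notin C(Z)$ because it lies in a minor column and $Z/(2s)<2$. In the second case the possible multiples are $2s$, $3s$ and $4s$, and the last two are excluded for the same reason. In the third case only $2s$ is possible. So $C(Z)$ is admissible.

Let $m$ and $\epsilon$ refer to $Z$. There are $\lceil m/2\rceil$ minor columns, all with index less than $m$, and each contains exactly one element of $C(Z)$. Row $j$ contains exactly one element of $C(Z)$ in a major column if $2^\epsilon3^j\le Z$, and none otherwise. The total is $g(Z)$.
\end{proof}

\section{An Exact Formula}\label{formula}
The sets $rS(n/r)$, with $r\le n$ and $(r,6)=1$, partition $\{1,\dots,n\}$. Thus $f_2(n)\le\sum_rg(n/r)$. This turns out to be an equality for $n<270$, but not in general. Let
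\[\mathcal B=\left\{Y\ge1:\ m(Y)\text{ is odd},\ \ v(Y)\ge\tfrac85,\ \ 2\le u(Y)<\tfrac{12}5\right\}.\]
This is a union of intervals, the first of which is $[54,64)$.

\begin{theorem}\label{exact}
For every $n\ge1$,
\[f_2(n)=\sum_{\substack{r\le n\\(r,6)=1}}g\left(\frac nr\right)-\#\left\{r\le n:\ (r,6)=1,\ 5\mid r,\ \frac nr\in\mathcal B\right\}.\]
\end{theorem}
\begin{proof}
Call $r$ \emph{bad} if it is counted in the last term. We begin with the upper bound. Let $A\subset\{1,\dots,n\}$ be admissible, and put $A_r=\{s\in S(n/r):rs\in A\}$, so that $|A_r|\le g(n/r)$.

Let $r$ be bad, and let $m$ and $h$ refer to $Y=n/r$. Then $m(5Y)=m+3$ is even and $u(5Y)=5u(Y)/9<2$. Suppose that both $|A_r|=g(Y)$ and $|A_{r/5}|=g(5Y)$. By Proposition \ref{local}(a) we have $2\cdot3^hr\in A$. By Proposition \ref{local}(b), $A$ contains an element $2\cdot3^jr/5$ which has a proper multiple in $(r/5)A_{r/5}$, where $4\cdot3^j\le5Y<12\cdot3^h$. But then $j\le h$, so this element also divides $2\cdot3^hr$, a contradiction. Hence
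\[|A_r|+|A_{r/5}|\le g(Y)+g(5Y)-1.\]
The pairs $\{r,r/5\}$ with $r$ bad are disjoint, because $m(n/r)$ is odd and $m(5n/r)$ is even. The upper bound follows.

For the lower bound we choose an admissible set $B_r\subset S(Y)$ for each $r\le n$ coprime to $6$, where again $Y=n/r$. Call $r$ \emph{lowered} if $5\mid r$ and $v(Y)\ge8/5$. If $r$ is not lowered, take $B_r=C(Y)$.

If $r$ is lowered, put $Z=5Y/6$. Then $m(Z)=m(Y)$, so $Y$ and $Z$ have the same major columns. We have $g(Z)=g(Y)$ unless $u(Y/2^\epsilon)<6/5$, in which case $g(Z)=g(Y)-1$. For $\epsilon=1$ this exception occurs exactly when $r$ is bad. We take $B_r=C(Z)$, except that when $\epsilon=0$ and $u(Y)<6/5$ we also adjoin $3^h$. This keeps the set admissible. Indeed $3^h>Z$, so $3^h$ has no multiple in $C(Z)$. Its only divisor in $C(Z)$ is $3^{h-1}$, whose only possible proper multiple in $C(Z)$ was $3^h$ itself, by the proof of Proposition \ref{construction}.

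Thus $|B_r|=g(Y)-1$ if $r$ is bad and $|B_r|=g(Y)$ otherwise, so $A=\bigcup_r rB_r$ has the required size. To see that $A$ is admissible, it is enough to show that no element of one set $rB_r$ divides an element of another. Call $n/a$ the \emph{depth} of $a$. Elements of $A$ which come from column $0$ have depth less than $5$. The depths of all other elements lie in the following ranges.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & major column & minor column\\
\hline
$r$ not lowered & $[1,4)$ & $[2,6)$\\
$r$ lowered & $[6/5,24/5)$ & $[12/5,36/5)$\\
\hline
\end{tabular}
\end{center}

Suppose that $a=rs$ with $s\in B_r$, and that $da\in A$, where $d$ has a prime factor greater than $3$. Since $d$ is at most the depth of $a$, we have $d\in\{5,7\}$, and $s$ lies in a column $i\ge1$ which is minor for $Y$. Also $s\in B_{dr}$, and $da$ has depth less than $36/25<2$, so column $i$ is major for $Y/d$. Now $m(Y/d)$ is either $m(Y)-2$ or $m(Y)-3$, and we have just seen that its parity differs from that of $m(Y)$. Therefore
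\[v(Y/d)=\frac{8v(Y)}d<2.\]
If $d=5$, this shows that $v(Y)<5/4$ and $v(Y/5)\ge8/5$. So $r$ is not lowered, $5r$ is lowered, and $5a$ has depth less than $6/5$, contrary to the table. If $d=7$, then $a$ has depth at least $7$, so $r$ is lowered. Then $5\mid7r$ and $v(Y/7)>v(Y)\ge8/5$, so $7r$ is lowered too. But $7a$ has depth less than $36/35$, again contrary to the table.
\end{proof}

To evaluate $c_2$, write $w(Y)=Y/4^{\lfloor\log_4Y\rfloor}$ and define the step functions
\begin{align*}
\alpha&=\one_{[1,2)}+\tfrac12\one_{[1,3/2)}+\tfrac15\one_{[2,12/5)}-\tfrac14\one_{[5/2,3)},\\
\beta&=\tfrac32\one_{[1,2)}-\tfrac1{10}\one_{[8/5,2)}+\tfrac1{12}\one_{[4/3,5/3)}.
\end{align*}

\begin{corollary}\label{series}
We have $f_2(n)=c_2n+O(\log n)$, where
\[c_2=\frac12+\frac13\sum_{i\ge1}\frac{\alpha(u(4^i))}{4^i}+\frac13\sum_{j\ge1}\frac{\beta(w(3^j))}{3^j}=0.672965\ldots.\]
\end{corollary}
\begin{proof}
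Extend $g$ and $\one_{\mathcal B}$ by zero to $Y<1$. Both are right-continuous step functions. The function $g$ jumps by $1$ at $Y=1$ and at $Y=2$. Note that $m(Y)$ is even exactly when $w(Y)<2$, and that the first two conditions defining $\mathcal B$ say that $w(Y)\ge16/5$. From this we read off the remaining jumps, in which $i,j\ge1$.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
function & location & jump & condition\\
\hline
$g$ & $4^i$ & $+1$ & $u(4^i)<2$\\
$g$ & $2\cdot4^i$ & $+1$ & $u(4^i)<3/2$\\
$g$ & $3^j$ and $2\cdot3^j$ & $+1$ & $w(3^j)<2$\\
$\one_{\mathcal B}$ & $(4/5)4^i$ & $+1$ & $5/2\le u(4^i)<3$\\
$\one_{\mathcal B}$ & $4^i$ & $-1$ & $2\le u(4^i)<12/5$\\
$\one_{\mathcal B}$ & $2\cdot3^j$ & $+1$ & $8/5\le w(3^j)<2$\\
$\one_{\mathcal B}$ & $(12/5)3^j$ & $-1$ & $4/3\le w(3^j)<5/3$\\
\hline
\end{tabular}
\end{center}
There are $n/(3x)+O(1)$ integers $r\le n/x$ coprime to $6$, and $n/(15x)+O(1)$ of them are multiples of $5$. There are $O(\log n)$ jumps up to $n$, and the sum of $n/x$ over the jumps at points $x>n$ is $O(1)$. So Theorem \ref{exact} gives
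\[f_2(n)=\frac n3\sum_x\frac{G(x)-G(x^-)}{x}+O(\log n),\qquad G=g-\tfrac15\one_{\mathcal B}.\]
Inserting the table gives the stated series, and the terms with $i,j\le18$ give the numerical value.
\end{proof}

\section{Transcendence of $c_2$}\label{trans}
The coefficients of each series in Corollary \ref{series} are governed by an irrational rotation, so they are nearly periodic. Ferenczi and Mauduit \cite{FM} used such repetitions to prove that Sturmian numbers are transcendental. As in the work of Luca, Ouaknine and Worrell \cite{LOW}, we follow a repetition past a bounded number of mismatches. We must do this in the bases $4$ and $3$ at once. The two standard results that we need can be found in \cite[Chapter 7]{BG}.

\begin{theorem}[Schmidt, Schlickewei]\label{subspace}
Let $d\ge2$ and $\delta>0$. For each $p\in\{\infty,2,3\}$ let $L_{p,1},\dots,L_{p,d}$ be linearly independent linear forms in $d$ variables, with real algebraic coefficients if $p=\infty$ and rational coefficients otherwise. The nonzero $\mathbf x\in\Z^d$ with
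\[\prod_{p\in\{\infty,2,3\}}\prod_{r=1}^d|L_{p,r}(\mathbf x)|_p\le\|\mathbf x\|^{-\delta}\]
lie in finitely many proper subspaces of $\Q^d$.
\end{theorem}

Let $\Gamma=\{2^a3^b:a,b\in\Z\}$.

\begin{theorem}[Evertse, van der Poorten, Schlickewei]\label{unit}
Let $\rho_1,\dots,\rho_d$ be nonzero rationals. Up to scaling, the equation $\rho_1x_1+\dots+\rho_dx_d=0$ has only finitely many solutions in $\Gamma^d$ in which no nonempty proper subsum vanishes.
\end{theorem}

\begin{lemma}\label{forms}
Fix $d\ge2$, real algebraic numbers $\gamma_1,\dots,\gamma_d$ with $\gamma_1\ne0$, and an infinite set of positive integers $Q$. For each $Q$ let $x_1,\dots,x_d\in\Gamma$ have exponents $O(Q)$, and suppose that no ratio $x_r/x_s$ with $r\ne s$ takes the same value for two values of $Q$. Then the following hold for all large $Q$.
\begin{enumerate}
\item[(a)] We have $|\sum_r\gamma_rx_r|\ge e^{-Q}x_1$. If the $\gamma_r$ are rational, then also $|\sum_r\gamma_rx_r|_2\ge e^{-Q}|x_1|_2$.
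\item[(b)] If $x_1=4^{-i}$ with $i\ge Q$, then $|N+\sum_r\gamma_rx_r|\ge e^{-Q}x_1$ for every integer $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
A fixed nontrivial rational linear relation among $x_1,\dots,x_d$ can hold for only finitely many $Q$, as we see by applying Theorem \ref{unit} to a minimal vanishing subsum. Note also that $|x|\,|x|_2|x|_3=1$ for $x\in\Gamma$. In particular the product in Theorem \ref{subspace} is unchanged when we clear denominators with a power of $6$. The integer vectors obtained in this way below have norm $e^{O(Q)}$, so the theorem applies whenever the product is at most $e^{-Q}$.

Suppose (a) fails infinitely often for the absolute value $|\cdot|_p$, where $p\in\{\infty,2\}$. We may assume that the same index $s$ always maximizes $|x_s|_p$ subject to $\gamma_s\ne0$. Take the coordinate forms at every place, except that at $p$ we replace $X_s$ by $\sum\gamma_rX_r$. The product is $|\sum\gamma_rx_r|_p/|x_s|_p<e^{-Q}$. So some nontrivial rational relation among the $x_r$ holds infinitely often, which is impossible.

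Suppose (b) fails infinitely often. The offending integers satisfy $|N|\le e^{O(Q)}$. Apply Theorem \ref{subspace} to $(N,x_1,\dots,x_d)$ with the coordinate forms, except that at $\infty$ we replace $X_0$ by $X_0+\sum\gamma_rX_r$. Since $|N|_2|N|_3\le1$, the product is less than $e^{-Q}$. So a nontrivial rational relation holds infinitely often. It must involve $N$, say $N=\sum\rho_rx_r$. If $\rho_1\ne0$ then (a) gives $1\ge|N|_2\ge e^{-Q}4^Q$, which is false. Hence $\rho_1=0$. Applying (a) to $N+\sum\gamma_rx_r=\sum(\gamma_r+\rho_r)x_r$ now gives a contradiction.
\end{proof}

\begin{theorem}
The constant $c_2$ is transcendental.
\end{theorem}
\begin{proof}
Let $\theta=\log_34$, so that $u(4^i)=3^{\{i\theta\}}$ and $w(3^j)=4^{\{j/\theta\}}$. The numbers $a_i=60\alpha(u(4^i))$ and $b_j=60\beta(w(3^j))$ are bounded integers. They are step functions of $i\theta$ and of $j/\theta$ modulo $1$, respectively. Suppose that
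\[\xi=180c_2-90=\sum_{i\ge1}a_i4^{-i}+\sum_{j\ge1}b_j3^{-j}\]
is algebraic. Let $p/q$ be a convergent to $\theta$ with $q$ large, let $Q$ be the denominator of the next convergent, and put $\eta=|q\theta-p|$. Then $1/(2Q)<\eta<1/Q$, and $d\theta$ is at distance at least $\eta$ from $\Z$ for $0<d<Q$. For such $d$ the integer nearest to $d/\theta$ lies in $[1,d]$, so $d/\theta$ is at distance at least $\eta/\theta$ from $\Z$.

With $a_i'=a_{i+q}-a_i$ and $b_j'=b_{j+p}-b_j$ we have
\begin{equation}\label{shift}
(4^q-1)(3^p-1)\xi=N+(3^p-1)\sum_{i\ge1}a_i'4^{-i}+(4^q-1)\sum_{j\ge1}b_j'3^{-j}
\end{equation}
for some integer $N$. If $a_i'\ne0$ then $i\theta$ lies within $\eta$ of a discontinuity of the first step function. For $Q$ consecutive values of $i$ the points $i\theta$ are $\eta$-separated modulo $1$. So only $O(1)$ of the $a_i'$ with $i\le30Q$ are nonzero. The same argument, with $\eta/\theta$ in place of $\eta$, applies to the $b_j'$.

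We next locate one nonzero term. The first step function takes the value $90$ just to the right of $0$ and the value $-15$ just to the left. Since $\theta$ is within $1/Q^2$ of a reduced fraction with denominator $Q$, there is an $i\in(8Q,9Q]$ with $i\theta$ within $2/Q$ of an integer. As $5\eta>2/Q$, the points $(i\pm5q)\theta$ lie on opposite sides of $0$ modulo $1$, and so $a_{i-5q}\ne a_{i+5q}$. Hence there is an $i_0\in(3Q,13Q)$ such that $a'_{i_0}\ne0$ and $i_0\theta$ is within $7/Q$ of an integer.

Now truncate both sums in \eqref{shift} at $30Q$. Since $3^p\ll4^q<4^Q$ and $3^{30}>4^{23}$, we obtain
\begin{equation}\label{small}
\Big|N+\sum_r\gamma_rx_r\Big|\ll4^{-22Q}.
\end{equation}
Here the $x_r$ are the numbers $1,4^q,3^p,4^q3^p$, with coefficients $\pm\xi$, together with $O(1)$ numbers $4^{-i}$, $3^p4^{-i}$, $3^{-j}$, $4^q3^{-j}$, with bounded nonzero integer coefficients. Let $x_1=4^{-i_0}$. After passing to a subsequence of the convergents, the number of terms and their coefficients are fixed, and each ratio $x_r/x_s$ either is constant or never repeats a value.

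No ratio $x_r/x_1$ with $r\ne1$ is constant. This is clear from the exponents of $2$ and $3$ unless $x_r=4^{-i}$. In that case a constant difference $d=i-i_0\ne0$ would, in the limit, make $d\theta$ a discontinuity of the first step function. This would mean that $u(4^d)\in\{1,3/2,2,12/5,5/2\}$, where $u(4^d)=3^{\{d\theta\}}$, which is impossible by unique factorization.

We may therefore combine terms having constant ratios without altering the term $\gamma_1x_1$. Lemma \ref{forms}(b) then shows that the left side of \eqref{small} is at least $e^{-Q}4^{-13Q}$, a contradiction for large $Q$.
\end{proof}

\section{Sets in Which No Element Divides $k$ Others}\label{large}
To improve on the interval $\left(\frac n{k+1},n\right]$ we must add smaller integers and delete some of their multiples. We profit only when a deleted multiple is shared, and for large $k$ this leads to a question resembling the multiplication table problem of Erd\H{o}s \cite{Erdos}. As in that problem (see also Ford \cite{Ford}), we sort integers by their number of prime factors in various ranges.

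Let $\phi(t)=t\log t-t+1$, and for $0<y<1$ put
\[\lambda=y+y^2,\qquad \mu=2\phi(y)+\phi(y^2),\qquad\nu=\phi(\lambda).\]
The difference $\nu-\mu=y(1+y)\log(1+1/y)+y-2$ is increasing in $y$ and has a single zero, $y_0=0.8153\ldots$. Let $\kappa=0.1002\ldots$ be the common value of $\mu$ and $\nu$ at $y_0$. Note that $1<\lambda<2$ for $y_0\le y<1$.

\begin{theorem}\label{asymp}
As $k\to\infty$,
\[c_k=\frac k{k+1}+\frac1{k^2(\log k)^{\kappa+o(1)}}.\]
\end{theorem}

We use the notation $K=k+1$, $L=\log K$ and $N=n/K^2$, and write $T(a)=n/a$ for the depth of $a$. Fix $y\in[y_0,1)$ and a large integer $J$. We take $K$ large in terms of $y$ and $J$, and $n$ large in terms of $K$. Implied constants may depend on $y$ and $J$, except that those in $O(1/J)$ are absolute.

For $1\le j\le J-2$ let $\mathcal P_j$ be the set of primes $p$ with $L^{j/J}<\log p\le L^{(j+1)/J}$, and let $\mathcal P$ be the union of these sets. By Mertens' theorem,
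\[\ell_j=\sum_{p\in\mathcal P_j}\frac1p=\frac{\log L}J+o(1),\qquad \ell=\sum_j\ell_j=\left(1-\frac2J\right)\log L+o(1).\]
Let $\omega_j(a)$ and $\omega(a)$ count the primes in $\mathcal P_j$ and in $\mathcal P$ which divide $a$, and let $\Omega(a)$ count the latter with multiplicity. The mean value of $\lambda^{\Omega(a)}$ is $\prod_{p\in\mathcal P}\frac{p-1}{p-\lambda}\ll e^{(\lambda-1)\ell}$. So for $1\le x\le K$ and real $z$,
\begin{equation}\label{heavy}
\#\{a:\ K\le T(a)<K+2x,\ \ \Omega(a)\ge\lambda\ell+z\}\ll xN\lambda^{-z}e^{-\nu\ell}.
\end{equation}
For shorter intervals we use a form of the fundamental lemma of the sieve.

\begin{lemma}\label{poisson}
Let $F_r$ be at most three distinct linear polynomials, each with positive leading coefficient and with coprime integer coefficients of size at most $K^2$. Let $1\le i\le J-2$, and let $I$ be an interval of $H$ integers, where $\log H\ge\frac12L^{(i+2)/J}$. For complex numbers $z_{rj}$ with $|z_{rj}|\le1$,
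\[\frac1H\sum_{t\in I}\prod_r\prod_{j\le i}z_{rj}^{\omega_j(F_r(t))}=\exp\Big(\sum_r\sum_{j\le i}(z_{rj}-1)\ell_j\Big)+O(L^{-10}).\]
Consequently, the proportion of $t\in I$ for which the $\omega_j(F_r(t))$ take prescribed values is within $O(L^{-10})$ of the corresponding probability for independent Poisson variables with means $\ell_j$.
\end{lemma}
\begin{proof}
Write the summand as $\prod_p(1+h_p(t))$. Here $|1+h_p|\le1$, and $h_p$ has period $p$ and is supported on at most three residue classes. Let $R=\lceil100\log L\rceil$. Expand the product and keep the terms involving fewer than $R$ primes. The remainder is
\[\sum_{p_1<\dots<p_R}h_{p_1}\cdots h_{p_R}\prod_{p>p_R}(1+h_p),\]
which is at most $\sum|h_{p_1}\cdots h_{p_R}|$ in absolute value.

For a product of at most $R$ of the $h_p$, or of the $|h_p|$, the average over $I$ differs from the average over a full period by at most $6^R/H$. There are at most $\exp(RL^{(i+1)/J})$ such products, so these errors total $O(H^{-1/2})$. Over a full period our bound for the remainder has average at most $(6\ell)^R/R!\le L^{-10}$. So the left side is $\prod_p(1+\bar h_p)+O(L^{-10})$, where $\bar h_p$ is the mean of $h_p$.

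For $p\in\mathcal P_j$ we have $\bar h_p=\sum_r(z_{rj}-1)/p$, unless $p$ is one of the $O(L)$ primes dividing a leading coefficient or the resultant of two of the $F_r$. Since always $|\bar h_p|\le6/p$ and $p>\exp(L^{1/J})$, the formula follows. The last statement follows by integrating over $|z_{rj}|=1$.
\end{proof}

Theorem \ref{asymp} is the combination of the next two propositions. In both, an integer $a\le n$ is \emph{shallow} if $T(a)<K$ and \emph{deep} otherwise. There are $\frac k{k+1}n+O(1)$ shallow integers, and each has at most $k-1$ proper multiples up to $n$.

\begin{prop}
We have $c_k-\frac k{k+1}\le K^{-2}L^{-\kappa+o(1)}$.
\end{prop}
\begin{proof}
Take $y=y_0$. A deep integer $a$ of depth $T$ has $\lfloor T\rfloor-\lfloor T/K\rfloor$ shallow multiples. Define its \emph{excess} to be
\[e(a)=\lfloor T\rfloor-\lfloor T/K\rfloor-(k-1).\]
Then $e(a)>(T-K)(1-1/K)$, so $e(a)\ge\max(1,(T-K)/2)$. In particular $O(xN)$ deep integers have excess at most $x$. When $T<2K$ we have $e(a)=\lfloor T\rfloor-K+1$.

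Call $(E,D)$ a \emph{cover} if $E$ is a set of deep integers, $D$ is a set of shallow integers, and each $a\in E$ has at least $e(a)$ multiples in $D$. If no element of $A$ divides $k$ others, then the deep elements of $A$ and the shallow integers missing from $A$ form a cover. So it suffices to bound $|E|-|D|$ for covers, and we may assume that $|D|\le|E|$.

We first remove the elements of large excess. Let $\eta=1/100$ and $\sigma(m)=\sum_{s\mid m}s^{-\eta}$, and put $W=\sum_{a\in E}\min(e(a),K)$. If $m=sa\le n$ and $s\ge4K$, then $e(a)\ge s/4$. Hence
\[W\le\sum_{m\in D}\sum_{\substack{a\in E\\a\mid m}}\min\left(1,\frac K{e(a)}\right)\le\sum_{m\in D}\sum_{s\mid m}\min\left(1,\frac{4K}s\right)\le(4K)^\eta\sum_{m\in D}\sigma(m).\]
Every fixed power of the multiplicative function $\sigma$ has bounded mean, since $\sigma(p^j)=1+O(p^{-\eta})$. Using the $301$st power, we see that the $m\le n$ with $\sigma(m)>K^\eta$ contribute $O(n/K^3)$ to the last sum. Thus $W\ll K^{2\eta}|E|+N$. On the other hand $|E|\ll K^{3\eta}N+K^{-3\eta}W$, so $W\ll K^{5\eta}N$. Put $M=K^{1/10}$. Only $O(NK^{-1/20})$ elements of $E$ have excess greater than $M$, and we discard them. The rest have depth in $[K,K+M)$.

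Next suppose that $m\le n$ has three divisors $m/s_1>m/s_2>m/s_3$ with depths in this range. Then $s_3<2K$ and $1\le s_3-s_1<s_1M/K<2M$. So $s_1>K/M$, and the least common multiple of the $s_i$ is at least $(s_1/2M)^3$. Given the $s_i$, the integer $m$ lies in an interval of length at most $s_1MN$. So the number of tuples $(m,s_1,s_2,s_3)$ is
\[\ll\sum_{s_1>K/M}M^2\cdot\frac{M^4N}{s_1^2}\ll\frac{M^7N}K=NK^{-3/10}.\]
We discard all of the corresponding $m/s_i$ from $E$. Now no $m\le n$ has more than two divisors in $E$.

Among the covers $(E',D')$ with $E'\subset E$, choose one for which $|E'|-|D'|$ is greatest and, subject to this, $|E'|$ is least. Every element of $D'$ has a divisor in $E'$. If $F\subset E'$ is nonempty, then fewer than $|F|$ elements of $D'$ have all of their divisors from $E'$ inside $F$, since otherwise we could delete these elements together with $F$. It follows that each element of $D'$ has exactly two divisors in $E'$, and that the elements of $D'$, viewed as edges on $E'$, form no cycle. We therefore have a forest with $|E'|-|D'|$ trees, in which each vertex $a$ has degree at least $e(a)$.

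Give a tree \emph{rank} $x$, a power of $2$, if the largest excess of its vertices lies in $[x,2x)$. Such a tree has at least $x$ leaves, and every leaf has excess $1$. So there are $O(N/L)$ trees of rank greater than $L$.

Fix a rank $x\le L$ and put $z=\log x/\log\lambda$. By \eqref{heavy}, $O(Ne^{-\kappa\ell})$ trees of this rank contain a vertex with $\Omega(a)\ge\lambda\ell+z$. Also $O(xNe^{-\kappa\ell})$ leaves have $\Omega(b)\ge\lambda\ell-z$, so $O(Ne^{-\kappa\ell})$ trees contain at least $x/2$ such leaves. Each remaining tree of rank $x$ gives at least $x/2$ pairs $(a,b)$ in which $b$ is a leaf, $a$ is its neighbor, and $\Omega(a)+\Omega(b)\le2\lambda\ell$.

To count these pairs, write $a=tc$ and $b=sc$ with $(s,t)=1$. Since $stc\le n$ we have $t\le T(b)<2K$, and since $s/t=T(a)/T(b)$ we have $1\le|s-t|\le2xt/K$. In particular $t\ge K/(2L)$ and $s\asymp t$. Given $s$, the integer $c$ lies in an interval of length $N/s$, over which $y^{2\omega(c)}$ has average $O(e^{(y^2-1)\ell})$. As $y<1$ and $\omega(s)+\omega(t)+2\omega(c)\le2\lambda\ell$, the number of pairs is
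\[\ll y^{-2\lambda\ell}e^{(y^2-1)\ell}N\sum_{s,t}\frac{y^{\omega(s)+\omega(t)}}t.\]
For $X\le t<2X$ there are $O(xX/K)$ possible values of $s-t$. By Lemma \ref{poisson} each contributes $O(e^{2(y-1)\ell})$ to the sum. Summing over powers of two $X<2K$, and noting that $\mu=2\lambda\log y+3-2y-y^2$, we find $O(xNe^{-\kappa\ell})$ pairs. Hence there are $O(Ne^{-\kappa\ell})$ trees of rank $x$.

There are $O(\log L)$ ranks $x\le L$, so the original cover has $|E|-|D|\le NL^{-\kappa+O(1/J)}$. Since $J$ is arbitrary, the proposition follows.
\end{proof}

\begin{prop}
We have $c_k-\frac k{k+1}\ge K^{-2}L^{-\kappa+o(1)}$.
\end{prop}
\begin{proof}
Take $y_0<y<1$, so that $\mu<\nu$. Say that an integer has \emph{type} $\gamma$ if it is divisible by exactly $\lfloor\gamma(\log L)/J\rfloor$ primes from each $\mathcal P_j$, and by the square of none of them. Consider the pairs $(t,c)$ for which
\[\tfrac34K<t\le K,\qquad K+\tfrac32\le T(tc)<K+2,\]
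both $t$ and $t+1$ have type $y$, and $c$ has type $y^2$. Regard such a pair as an edge joining $a=tc$ to $b=(t+1)c$. The common multiple $t(t+1)c$ of $a$ and $b$ has depth $T(a)/(t+1)\in(1,3/2)$, and so
\[T(b)=T(a)-\frac{T(a)}{t+1}\in(K,K+1).\]
We obtain a simple bipartite graph, whose edge set we call $\mathcal E$.

Each $a$ has $k+1$ proper multiples up to $n$, and each $b$ has $k$. Given a path $b,a,b'$ in the graph, we may therefore add its three vertices to the set of shallow integers, provided that we delete the two distinct common multiples belonging to its edges. Doing this for a family of vertex-disjoint paths gains at least one element per path. We must find many such paths.

A Poisson variable with mean $\ell_j$ equals $\lfloor\gamma(\log L)/J\rfloor$ with probability $L^{-\phi(\gamma)/J+o(1)}$, and multiples of squares of primes in $\mathcal P$ have negligible density. So Lemma \ref{poisson} gives
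\begin{equation}\label{edges}
|\mathcal E|=NL^{-\mu+O(1/J)}.
\end{equation}
Every endpoint of an edge has $\Omega\ge\lambda\ell-O(J)$. By \eqref{heavy} there are at most $NL^{-\nu+O(1/J)}$ such vertices. We take $J$ large enough that this is less than $|\mathcal E|/4$.

We claim that the sum of the squares of the degrees satisfies
\begin{equation}\label{squares}
\Sigma\le NL^{\nu-2\mu+O(1/J)}.
\end{equation}
In view of \eqref{edges} it is enough to count pairs of distinct edges $(t,c)$, $(t',c')$ with a common vertex. That vertex is $sc=s'c'$, where $(s,s')$ is either $(t,t')$ or $(t+1,t'+1)$. Write $s=qx$ and $s'=qx'$ with $(x,x')=1$. Then $x\ne x'$, and $c=x'd$ and $c'=xd$ for some integer $d$. With one choice of sign, the four numbers $qx$, $qx'$, $qx\pm1$, $qx'\pm1$ have type $y$, while $xd$ and $x'd$ have type $y^2$.

Fix the sign and a power of two $X$, and consider the quadruples $(q,x,x',d)$ with $X\le x<2X$. Then $q\le2K/X$ and $x,x'\le3X$. Since the vertex is $qxx'd$, the integer $d$ lies in an interval of length $O(N/(KX))$ determined by $q,x,x'$. Let $i$ be the largest integer in $[1,J-1]$ with $\log X\ge L^{i/J}$, or $0$ if there is none, and put $\theta=i/J$. Each value of $\theta$ arises from $O(L^{\theta+1/J})$ values of $X$. Let $\omega'=\sum_{j\le i-2}\omega_j$ and $\omega''=\omega-\omega'$. With $U=y/\sqrt\lambda$ and $V=y^2/\sqrt\lambda$, both less than $1$, define the weight
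\[P=U^{2\omega'(q)}V^{2\omega'(d)}(UV)^{\omega'(x)+\omega'(x')}\,y^{\omega''(q)+2\omega''(d)+\omega(qx\pm1)+\omega(qx'\pm1)}.\]
For the quadruples we are counting, the first three factors multiply to
\[U^{\omega'(qx)+\omega'(qx')}V^{\omega'(xd)+\omega'(x'd)},\]
and we have $\omega''(q)\le\omega''(qx)$ and $\omega''(d)\le\omega''(xd)$. So these quadruples satisfy $P\ge L^{A+O(1/J)}$, where
\[A=2\theta(y\log U+y^2\log V)+(1-\theta)(y+2y^2)\log y+2y\log y.\]

Now sum $P$ over all quadruples in the ranges above, using Lemma \ref{poisson}. We sum first over $d$. If $X\le\sqrt K$, we next sum over $q$, with the polynomials $q$, $xq\pm1$ and $x'q\pm1$, and then over $x$ and $x'$, for which only the sets $\mathcal P_j$ with $j\le i-2$ remain. If $X>\sqrt K$, we instead fix $q$ and sum over $x$, with the polynomials $x$ and $qx\pm1$, then likewise over $x'$. In this second case the factor depending on $q$ alone is averaged last, and this needs some care because $q$ may be small. If $\log(K/X)\ge L^{1-1/J}$, the lemma applies to $q$ once we drop the set $\mathcal P_{J-2}$, at a cost of $L^{O(1/J)}$. In all of these cases the sum of $P$ is at most $NL^{B+O(1/J)}$, where, since $(U+V)^2=\lambda$,
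\[B=\theta(\lambda-4)+(1-\theta)(\lambda-2)+2(y-1).\]
For each $\theta$ these cases therefore contribute at most $NL^{\theta+B-A+O(1/J)}$ quadruples. The function $\theta+B-A$ is linear in $\theta$. It equals $-\mu-\phi(y)$ at $\theta=0$ and $\nu-2\mu$ at $\theta=1$, and the latter is larger because $\nu>\mu$. This is consistent with \eqref{squares}.

It remains to treat those $X$ with $\log(K/X)<L^{1-1/J}$, for which we use a different weight. This time let $i$ be the largest integer in $[1,J-1]$ with $\log(K/X)\ge L^{i/J}$, or $0$ if there is none, and define $\theta$, $\omega'$ and $\omega''$ from $i$ as before. Again each $\theta$ arises from $O(L^{\theta+1/J})$ values of $X$. Since $q\le2K/X$, the integer $q$ has at most one prime factor in the sets $\mathcal P_j$ with $j\ge i+1$. If $i+1\le J-2$, then
\[\omega_{J-2}(xd)\ge\omega_{J-2}(x)\ge\omega_{J-2}(qx)-1.\]
This is impossible for large $K$, because $qx$ has type $y$ and $xd$ has type $y^2<y$. So only $i=J-2$ can occur, and $\theta=1+O(1/J)$. We take the weight $P$ for this $i$, with the factor $y^{\omega''(q)}$ omitted, and sum over $d$, $x$, $x'$ and finally $q$. Lemma \ref{poisson} applies at every step, and the calculation above at $\theta=1$ gives at most $NL^{\nu-2\mu+O(1/J)}$ quadruples. This proves \eqref{squares}.

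Put $\Delta=2\Sigma/|\mathcal E|$. At most $\Sigma/\Delta=|\mathcal E|/2$ edges meet a vertex of degree greater than $\Delta$, and we delete these edges. As long as at least $|\mathcal E|/4$ edges remain, some vertex $a$ lies on two of them. We select the resulting path $b,a,b'$ and delete the at most $3\Delta$ edges that meet it. By \eqref{edges} and \eqref{squares} this produces at least
\[\frac{|\mathcal E|}{12\Delta}=\frac{|\mathcal E|^2}{24\Sigma}\ge NL^{-\nu+O(1/J)}\]
vertex-disjoint paths. We finish by letting $J\to\infty$ and then $y\to y_0$, so that $\nu\to\kappa$.
\end{proof}

\section{Open Questions}
The extremal sets of Theorem \ref{exact} contain no integer smaller than $5n/36$, and only the primes $2$, $3$ and $5$ appear in the formula. We do not know whether anything similar holds for larger $k$.

\begin{question}
For each $k\ge3$, is there a $\delta_k>0$ such that $f_k(n)$ is always attained by a subset of $(\delta_kn,n]$? Is $c_k$ transcendental?
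\end{question}

Ford \cite{Ford} found the exact order of magnitude in the multiplication table problem, and one can ask for the same precision in Theorem \ref{asymp}.

\begin{question}
What is the order of magnitude of $c_k-\frac k{k+1}$?
\end{question}

Erd\H{o}s also posed the dual problem, in which no element may be a multiple of two others. Davis \cite{Davis} showed that the limiting density there lies between $0.7195$ and $0.788$.

\begin{question}
Is the limiting density in the dual problem irrational?
\end{question}

\end{document}
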